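\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\conv{\operatorname{conv}}
\def\vol{\operatorname{vol}}
\def\symdif{\mathbin{\triangle}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}

\begin{document}

\title{A sharp inequality for homothetic copies of a finite pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of $n$ points in the plane contains $O(n^{3/2})$ homothetic copies of a given
noncollinear pattern. We prove this bound with an explicit constant, which is optimal
precisely for those patterns that consist of the lattice points of a convex polygon.
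Nearly extremal sets are characterized, with the optimal exponent. In higher dimensions
we find the optimal constant for a class of lattice polytopes, and the exact maximum
for simplices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Homothetic copies in the plane}
A \emph{pattern} is a finite set $Q\subset\R^d$ that lies in no hyperplane. A
\emph{homothety} is a map $h(x)=\delta x+v$ with ratio $\delta>0$. For a finite set
$A\subset\R^d$ let $H(Q,A)$ be the number of homotheties satisfying $h(Q)\subset A$, and set
\[ H_Q(n)=\max_{|A|=n}H(Q,A). \]
It is known that
\begin{equation}\label{eq:order}
H_Q(n)=O(n^{1+1/d}),
\end{equation}
and that this order is attained when $Q$ has algebraic coordinates. See van Kreveld and
de Berg \cite{KB} for squares and cubes, and Elekes and Erd\H os \cite{EE} and Brass
\cite{Brass} for general patterns. Problems of this kind are surveyed in
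\cite[Chapter~6]{BMP}. Our subject is the best constant in \eqref{eq:order}, and the
structure of the sets that nearly attain it.

The function $H_Q$ is unchanged by invertible affine transformations of $Q$. The
constant will be expressed through the following affine invariant.

\begin{definition}
Let $Q\subset\R^2$ be a pattern with $I$ points in the interior of its convex hull and
$B$ points on the boundary. Then
\[ N(Q)=2I+B-2,\qquad \gamma(Q)=\frac{\sqrt2}{3\sqrt{N(Q)}}. \]
We call $Q$ a \emph{convex lattice pattern} if it is affinely equivalent to $P\cap\Z^2$
for some convex polygon $P$ with vertices in $\Z^2$.
\end{definition}

By Euler's formula, $N(Q)$ is the number of triangles in any triangulation of $\conv Q$
with vertex set $Q$. If $Q=P\cap\Z^2$ then $N(Q)=2\vol(P)$, by Pick's formula.

Our main inequality is the following.

\begin{theorem}\label{thm:plane}
For every pattern $Q\subset\R^2$,
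\begin{equation}\label{eq:plane}
H_Q(n)\le \gamma(Q)\,n^{3/2}-\tfrac12 n+O(n^{1/2}).
\end{equation}
If $Q$ is a convex lattice pattern then $H_Q(n)=\gamma(Q)n^{3/2}+O(n)$, and equality
holds in \eqref{eq:plane} for infinitely many $n$.
\end{theorem}

For instance, the optimal constant is $\sqrt2/3$ for a triangle, $\sqrt6/9$ for a triangle
with its centroid, and $\sqrt3/9$ for a regular hexagon with its center.

There is a corresponding inverse theorem, which identifies both the pattern and the set.

\begin{theorem}\label{thm:inverse}
For every pattern $Q\subset\R^2$ there exist $\eps_0>0$ and $C<\infty$ with the following
property. Suppose that $|A|=n$, that $n^{-1/2}\le\eps\le\eps_0$, and that
\begin{equation}\label{eq:near}
H(Q,A)\ge(1-\eps)\,\gamma(Q)\,n^{3/2}.
\end{equation}
Then $Q$ is a convex lattice pattern. In coordinates in which $Q=P\cap\Z^2$ with
$P=\conv Q$, there are a homothety $g$ and a positive integer $m$ such that
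\[ \big|A\symdif g(mP\cap\Z^2)\big|\le C\eps^{1/2}n. \]
\end{theorem}

Thus $\limsup n^{-3/2}H_Q(n)=\gamma(Q)$ if and only if $Q$ is a convex lattice pattern.
For no such pattern can the exponent $\frac12$ be increased; see \S\ref{sec:exponent}.
We do not determine the optimal constant for other patterns, and we do not treat
homotheties of negative ratio.

The closest earlier results concern the line. The maximum number of $3$--term
progressions among $n$ numbers was found by Green and Sisask \cite{GS}, and that of
$k$--term progressions by \'Abrego, Fern\'andez-Merchant, Katz and Kolesnikov \cite{AFKK},
who cut $A$ into $k-1$ consecutive blocks. Our splitting argument is a multidimensional
form of that device. It also resembles the bisection in the Hadwiger--Ohmann proof
\cite{HO} of the Brunn--Minkowski inequality. For a triangle, Theorem~\ref{thm:inverse} is
proved by a reduction to small perturbations followed by a quadratic estimate in a
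boundary layer. This is the scheme used by Christ \cite{Christ} for the Riesz--Sobolev
inequality, and its first half goes back to Bianchi and Egnell \cite{BE}. Here the
reduction rests on a theorem of Shao and Xu \cite{SX}.

\subsection{Higher dimensions}
For the simplex $S_d=\{0,e_1,\dots,e_d\}$ the answer is exact.

\begin{theorem}\label{thm:simplex}
Let $d\ge1$, and write $n=\binom{a_d}{d}+\dots+\binom{a_t}{t}$ with integers
$a_d>\dots>a_t\ge t\ge1$. Then
\[ H_{S_d}(n)=\binom{a_d}{d+1}+\dots+\binom{a_t}{t+1}. \]
\end{theorem}

Other patterns are decomposed into simplices as follows.

\begin{definition}
A \emph{split} of a pattern $Q$ consists of a point $o\in Q$ and distinct linear
functionals $\ell_1,\dots,\ell_k$, with $k\ge2$, such that each of the sets
\[ Q_i=Q\cap(o+C_i),\qquad C_i=\{x:\ell_i(x)=\max_j\ell_j(x)\}, \]
is a pattern. Every pattern is \emph{$1$--splittable}. If $Q$ has a split in which each
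$Q_i$ is $N_i$--splittable, then $Q$ is \emph{$(N_1+\dots+N_k)$--splittable}.
\end{definition}

\begin{theorem}\label{thm:general}
Let $d\ge2$ and let $Q\subset\R^d$ be $N$--splittable. Then
\begin{equation}\label{eq:general}
H_Q(n)\le\frac{(d!/N)^{1/d}}{d+1}\,n^{1+1/d}-\tfrac12n+O(n^{1-1/d}).
\end{equation}
Suppose in addition that $Q=P\cap\Z^d$ for a lattice polytope $P$, and that
$N=d!\vol(P)$. Then equality holds in \eqref{eq:general} for $n=|mP\cap\Z^d|$,
$m=1,2,\dots$, and for all $n$,
\[ H_Q(n)=\frac{n^{1+1/d}}{(d+1)\vol(P)^{1/d}}+O(n). \]
\end{theorem}

The additional hypothesis holds for every polytope with a unimodular pulling
triangulation, and for every alcoved polytope; see \S\ref{sec:split}. Squares and cubes,
the cases most studied before, are included, but no priority is claimed for them.

\section{Notation and reformulation}

Write $\cH(Q,A)$ for the set of homotheties $h$ with $h(Q)\subset A$. Its elements are
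called \emph{copies} of $Q$ in $A$. Constants $c,C$, and those implicit in $O(\cdot)$, depend
only on $Q$ unless otherwise indicated, and may change from line to line.

When $d=2$ and $n^{-1/2}\le\eps$, a set of $n$ points satisfying \eqref{eq:near} is called
\emph{$\eps$--extremal} for $Q$. In that situation we write
\[ \theta=\eps^{1/2},\qquad m=\big\lfloor\sqrt{2n/N(Q)}\big\rfloor . \]
Note that $\eps m\ge c$, so that $m$ and $\theta m$ are large when $\eps$ is small.

Theorem~\ref{thm:inverse} will be proved by induction, in the following stronger form.

\begin{proposition}\label{prop:inverse}
Let $Q\subset\R^2$ be a pattern containing $0$. Let $P=\conv Q$, and let $\Lambda$ be the
group generated by $Q$. Let $A$ be $\eps$--extremal for $Q$, with $\eps$ sufficiently small.
Then $\Lambda$ is a lattice, $Q=P\cap\Lambda$, and there is a homothety $g$ for which
$A'=g^{-1}(A)$ has these two properties.
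\begin{enumerate}
\item[(i)] $|A'\symdif(mP\cap\Lambda)|\le C\theta m^2$.
\item[(ii)] For each $w\in Q$ and each $\eta\in[C\theta,1]$, at least $c\eta^2m^3$ copies
$h(x)=\delta x+v$ of $Q$ in $A'$ satisfy
\[ \delta\in\Z,\qquad |\delta-\tfrac12m|\le\tfrac1{10}m+C\eta m,\qquad |h(w)-mw|\le C\eta m. \]
\end{enumerate}
\end{proposition}

It does not matter which point of $Q$ is the origin, since $Q$ and $A'$ may be replaced by
$Q-o$ and $A'-mo$ for any $o\in Q$. Properties (i) and (ii) also persist, with other
constants, if $m$ is changed by $O(\theta m)$, or if $A'$ is translated by a vector of
$\Lambda$ of length $O(\theta m)$.

\section{Simplices}

Let $\kappa_d(n)$ be the maximum, over all families of $n$ sets of size $d$, of the number
of $(d+1)$--sets all of whose $d$--subsets belong to the family. We call such
$(d+1)$--sets \emph{cliques}. By the Kruskal--Katona theorem \cite{Kruskal},\cite{Katona},
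the maximum is attained by the first $n$ of the $d$--subsets of $\{0,1,2,\dots\}$ in
colexicographic order, and equals the sum in Theorem~\ref{thm:simplex}. In Lov\'asz's form
\cite{Lovasz}, $\kappa_d(n)\le\binom{x}{d+1}$ whenever $n=\binom xd$ with real $x\ge d$.

A set $\sigma$ is a clique of a colexicographic initial segment if and only if
$\sigma\setminus\{\min\sigma\}$ belongs to the segment. Hence the cliques again form an
initial segment, and
\begin{equation}\label{eq:summin}
\kappa_d(n)=\sum_\sigma\min\sigma,
\end{equation}
where $\sigma$ runs over the first $n$ sets of size $d$.

\begin{lemma}\label{lem:KK}
For $d\ge2$, $\ \kappa_d(a)+\min(a,\kappa_{d-1}(b))\le\kappa_d(a+b)$.
\end{lemma}

\begin{proof}
Take the first $a$ sets of size $d$. Add the first $b$ sets of size $d-1$, each with one
common new element adjoined. There are $\kappa_d(a)$ cliques that avoid the new element.
Those that contain it correspond to the intersection of two initial segments, of lengths
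$a$ and $\kappa_{d-1}(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
For $d=1$ both sides equal $\binom n2$. For the upper bound we use induction on $d$ and
$n$. Let $B$ consist of the points of $A$ with least last coordinate, and put $b=|B|$ and
$a=n-b$. At most $\kappa_d(a)$ copies avoid $B$. A copy $h$ that meets $B$ maps the facet
$S_{d-1}$ into $B$. It is determined by its restriction to that facet, and it is also
determined by the point $h(e_d)\in A\setminus B$. So there are at most
$\min(a,\kappa_{d-1}(b))$ such copies, and Lemma~\ref{lem:KK} applies.

For the lower bound, associate to $\sigma=\{s_1<\dots<s_d\}$ the point
\[ p(\sigma)=(s_1,\ s_2-s_1-1,\ \dots,\ s_d-s_{d-1}-1), \]
and let $A$ be the image of the first $n$ sets. Let $\sigma$ be one of them, let
$\delta\in\{1,\dots,s_1\}$, and put $v=p(\sigma)-\delta e_1$. The point $v+\delta e_i$ is
associated to the set obtained from $\sigma$ by subtracting $\delta$ from its first $i-1$
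elements, and $v$ to the set obtained by subtracting $\delta$ from all of them. None of
these sets comes after $\sigma$. So $\delta S_d+v\subset A$, and \eqref{eq:summin} gives
$H(S_d,A)\ge\kappa_d(n)$.
\end{proof}

If $n=\binom xd$ then $\binom x{d+1}=n(x-d)/(d+1)$ and
$(d!\,n)^{1/d}=x-\frac{d-1}2+O(1/x)$. Every pattern contains an affine image of $S_d$.
This proves \eqref{eq:general} for $N=1$.

\section{Splitting and balancing}\label{sec:split}

Let $P=\conv Q$. Two kinds of splits will be used.

A \emph{cut} has $k=2$, $\ell_1\ne0$ and $\ell_2=0$. It divides $Q$ by a hyperplane
through $o$.

A \emph{pulling} has one functional for each facet $F$ of $P$ that does not contain $o$,
defined by $\ell_F(x-o)=1$ for $x\in F$. If $x\in P\setminus\{o\}$, and the ray from $o$
through $x$ leaves $P$ at $y$, then $\ell_F(x-o)$ is maximal exactly when $y\in F$. Hence
$P\cap(o+C_F)=\conv(F\cup\{o\})$.

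Consequently, if a lattice polytope $P$ can be divided by successive pullings at lattice
points into simplices of volume $1/d!$, then $P\cap\Z^d$ is $d!\vol(P)$--splittable. The
same is true if $P$ is alcoved, that is, defined by integer bounds on the functionals
$x_i$ and $x_i-x_j$; see \cite{LP}. Indeed, alcoved polytopes have integer vertices, and
successive cuts along integer level sets of these functionals end in simplices of volume
$1/d!$.

\begin{lemma}\label{lem:planarsplit}
Every pattern $Q\subset\R^2$ with more than three points has a split of one of the
following two types.
\begin{enumerate}
\item[(C)] A cut along a chord of $P$ whose two endpoints belong to $Q$.
\item[(S)] $P$ is a triangle, and the split is the pulling at an interior point of $P$.
\end{enumerate}
In both cases the polygons $P_i=\conv Q_i=P\cap(o+C_i)$ tile $P$, any two of them share a
side, $|Q_i|<|Q|$, and $N(Q)=\sum_iN(Q_i)$. In particular, every planar pattern is
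$N(Q)$--splittable.
\end{lemma}

\begin{proof}
If at least four points of $Q$ lie on $\partial P$, then two of them lie on no common side.
This gives (C), with $o$ an endpoint of the chord. Otherwise $P$ is a triangle and $Q$ has
an interior point, which gives (S). Triangulations of the $P_i$ with vertex sets $Q_i$ fit
together to form a triangulation of $P$ with vertex set $Q$, so $N$ is additive.
\end{proof}

The next lemma matches a split of the pattern with a partition of $A$. Its last step is
the usual variational construction of power diagrams with prescribed masses; compare
\cite{AHA}.

Given $a_1,\dots,a_k\in\R$, let $R_i$ be the set of all $x$ for which $i$ is the least
index maximizing $\ell_j(x)+a_j$. The sets $R_i$ are convex, and they partition $\R^d$.
Put $A_i=A\cap R_i$. Let $W$ be the set of points of $A$ at which the maximizing index is
not unique.

\begin{lemma}\label{lem:balance}
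Let $|A|=n$.
\begin{enumerate}
\item[(a)] If a homothety $h$ satisfies $h(o)\in R_i$, then $h(Q_i)\subset R_i$. Hence
$H(Q,A)\le\sum_iH(Q_i,A_i)$.
\item[(b)] $H(Q,A)\le\sum_iH(Q_i,A_i\setminus W)+k^2|Q|n$.
\item[(c)] Given $p_i>0$ with $\sum_ip_i=1$, the $a_j$ can be chosen so that
$|A_i\setminus W|\le p_in$ for all $i$. Then $\big||A_i|-p_in\big|\le|W|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding a vector of $C_i$ decreases none of the differences $\ell_i-\ell_j$. So
$R_i+C_i\subset R_i$, which gives (a).

The set $W$ lies in fewer than $k^2$ hyperplanes. Fix one of them and a point $q\in Q$, and
choose $q'\in Q$ with $q'-q$ not parallel to the hyperplane. A copy that maps $q$ into the
hyperplane is determined by $h(q')\in A$. Thus at most $k^2|Q|n$ copies meet $W$. Applying
(a) to $A\setminus W$ gives (b).

For (c), consider
\[ F(a)=\sum_{x\in A}\max_j\,(\ell_j(x)+a_j)-n\sum_jp_ja_j. \]
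This function is unchanged when a common constant is added to the $a_j$. On the hyperplane
$\sum_jp_ja_j=0$ it tends to $+\infty$ with $|a|$. So it attains its minimum. Decreasing
$a_i$ by a small $s>0$ changes $F$ by $s(p_in-|A_i\setminus W|)$, and at a minimum this is
nonnegative. Finally, $|A_i|\le p_in+|W|$ and
$|A_i|=n-\sum_{j\ne i}|A_j|\ge p_in-|W|$.
\end{proof}

\section{Reduction to simplices}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The case $N=1$ of \eqref{eq:general} has been proved. Suppose that $Q$ splits into
$N_i$--splittable patterns $Q_i$ for which \eqref{eq:general} holds, with $N=\sum_iN_i$.
Apply Lemma~\ref{lem:balance} with $p_i=N_i/N$. Write $n_i=|A_i|$ and
$\beta=(d!)^{1/d}/(d+1)$.

Since $|A_i\setminus W|/N_i\le n/N$, part (b) of the lemma gives
\begin{equation}\label{eq:deletion}
H(Q,A)\le\beta\,(n/N)^{1/d}\,(n-|W|)+O(n).
\end{equation}
This implies \eqref{eq:general} if $|W|\ge Mn^{1-1/d}$ for a sufficiently large constant
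$M$.

Otherwise the numbers $u_i=n_i/(p_in)$ satisfy $u_i=1+O(n^{-1/d})$ and $\sum_ip_iu_i=1$.
By Bernoulli's inequality,
\[ \sum_ip_iu_i^{1+1/d}\le\sum_ip_iu_i\Big(1+\frac{u_i-1}d\Big)
=1+\frac1d\sum_ip_i(u_i-1)^2=1+O(n^{-2/d}). \]
Part (a) of the lemma gives
\[ H(Q,A)\le\beta N^{-1/d}n^{1+1/d}\sum_ip_iu_i^{1+1/d}-\tfrac12n+O(n^{1-1/d}), \]
and \eqref{eq:general} follows.

Now let $Q=P\cap\Z^d$, $V=\vol(P)$ and $L(j)=|jP\cap\Z^d|$. By Ehrhart's theorem $L$ is a
polynomial with leading term $Vj^d$. So $L(j)=V(j+b)^d+O(j^{d-2})$ for some constant $b$.
The set $A=mP\cap\Z^d$ contains $\delta Q+v$ whenever $\delta\in\{1,\dots,m\}$ and
$v\in(m-\delta)P\cap\Z^d$. With $n=L(m)$ it follows that
\begin{align*}
H(Q,A)\ge\sum_{j=0}^{m-1}L(j)
&=\frac{V(m+b)^{d+1}}{d+1}-\frac{V(m+b)^d}2+O(m^{d-1})\\
&=\frac{n^{1+1/d}}{(d+1)V^{1/d}}-\frac n2+O(n^{1-1/d}).
\end{align*}
For general $n$ use the largest $m$ with $L(m)\le n$, for which $n-L(m)=O(n^{1-1/d})$.
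\end{proof}

Theorem~\ref{thm:plane} follows from Theorem~\ref{thm:general},
Lemma~\ref{lem:planarsplit} and Pick's formula.

\section{Reduction to small perturbations}\label{sec:small}

In this section and the next we prove Proposition~\ref{prop:inverse} for $Q=S_2$. Let $A$
be $\eps$--extremal. A copy has two \emph{base vertices} $(x,y)$ and $(x+\delta,y)$, and a
\emph{top vertex} $(x,y+\delta)$. Horizontal lines are called \emph{rows}, and are
identified with their heights.

For $y\in\R$ let $\nu(y)$ be the number of points of $A$ in row $y$, and let $s(y)$ be the
number strictly above it. Put $r(y)=\sqrt{2s(y)}$. Let $T(y)$ be the number of copies with
base in row $y$. Such a copy is determined by its base, and also by its top vertex. Hence
\[ T\le\tfrac12\min(\nu,r)^2. \]
The function $\Phi(s)=\frac16(2s)^{3/2}$ is convex, and $\Phi(n)=\gamma(S_2)n^{3/2}$. Define
\[ D=\Phi(s+\nu)-\Phi(s)-T\ \ge\ \tfrac12\nu r-T\ \ge\ 0. \]
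The sum over all rows telescopes, and
\begin{equation}\label{eq:sumD}
\sum_yD(y)=\Phi(n)-H(S_2,A)=O(\eps m^3).
\end{equation}

Call a nonempty row \emph{good} if $r/2\le\nu\le2r$. For $0<\rho<1$ let $\cY_\rho$ be the
set of good rows with $r\ge\rho m$.

\begin{lemma}\label{lem:rows}
The following hold, with constants depending on $\rho$.
\begin{enumerate}
\item[(a)] The rows with $r\ge\rho m$ that are not good contain $O(\eps m^2)$ points of $A$.
\item[(b)] $\sum_{\cY_\rho}\big(\frac12\max(\nu,r)^2-T\big)=O(\eps m^3)$ and
$\sum_{\cY_\rho}|\nu-r|=O(\eps m^2)$.
\item[(c)] If $y<y'$ and $r(y')\ge\rho m$, then
$r(y)-r(y')=|\cY_\rho\cap(y,y']|+O(\eps m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A row that is not good has $T\le\nu r/4$, hence $D\ge\nu r/4$. With \eqref{eq:sumD} this
gives (a).

Every row has $D\ge\frac12\min(\nu,r)|\nu-r|$. For a good row it follows that
$|\nu-r|\le4D/r$, and that
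\[ \tfrac12\max(\nu,r)^2-T\le D+\tfrac12\max(\nu,r)|\nu-r|\le3D. \]
This gives (b).

The difference $r(y)-r(y')$ is the sum of $\sqrt{r^2+2\nu}-r$ over the rows in $(y,y']$. A
row that is not good contributes at most $\nu/r$. A good row contributes
$1+O((|\nu-r|+1)/m)$. There are $O(m)$ rows in $\cY_\rho$, since each contains at least
$\rho m/2$ points. So (c) follows from (a) and (b).
\end{proof}

Arithmetic structure enters through the following known result.

\begin{lemma}[Shao and Xu]\label{lem:SX}
For every $\eta>0$ there exists $\alpha>0$ with the following property. Let $U\subset\R$ be
finite, with $|U|\ge1/\alpha$. Suppose that at least $(1-\alpha)|U|^2$ of the pairs in
$U\times U$ have their differences in a set of size at most $(2+\alpha)|U|$. Then
$|U\symdif J|\le\eta|U|$ for some arithmetic progression $J$.
\end{lemma}

For sets of integers this is a special case of \cite[Theorem~1.1]{SX}, applied to $U$ and
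$-U$. For $U\subset\R$, choose a homomorphism from the group generated by $U$ to $\Z$ that
is injective on $U$ and on $U+U$. The integer case yields $U_0\subset U$ with
$|U_0|\ge(1-\eta)|U|$ and $|U_0+U_0|\le2(1+\eta)|U|$. Freiman's theorem \cite{Freiman}, valid
in torsion-free abelian groups, states that a set with $|U_0+U_0|\le3|U_0|-4$ lies in a
progression with at most $|U_0+U_0|-|U_0|+1$ terms. The real case follows, after
decreasing $\eta$.

Let $G_m=\{(x,y)\in\Z^2:x,y\ge0,\ x+y\le m\}$. From here through \S\ref{sec:layer}, $o(1)$
denotes a quantity that tends to $0$ with $\eps$, uniformly in $A$.

\begin{lemma}\label{lem:qualitative}
After a homothety is applied to $A$, $\ |A\symdif G_m|=o(m^2)$.
\end{lemma}

\begin{proof}
Let $\rho$ tend to $0$ so slowly that the factors $O(\eps)$ in Lemma~\ref{lem:rows} are
$o(\rho)$. Since $\Phi$ is superadditive, every row has $\Phi(\nu)\le D+T=O(\eps m^3)$, and
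so $\nu=o(m^2)$. The rows with $r<\rho m$ therefore contain at most
$\frac12\rho^2m^2+\max\nu=o(m^2)$ points. By Lemma~\ref{lem:rows}(a), all but $o(m^2)$
points of $A$ lie in rows of $\cY_\rho$. Each such row has at most $2\sqrt{2n}$ points, so
$|\cY_\rho|\ge m/5$.

Apply Lemma~\ref{lem:rows}(c) with $y$ below $A$. It shows that the $j$-th lowest row of
$\cY_\rho$ has $r=m-j+o(m)$. In particular $|\cY_\rho|\le(1+o(1))m$. By
Lemma~\ref{lem:rows}(b), one of the lowest $\lceil\rho m\rceil$ rows, say $y_*$, has
$\frac12\max(\nu,r)^2-T=o(m^2)$. For this row,
\[ \nu=(1+o(1))m,\qquad T=(\tfrac12+o(1))m^2. \]

Let $U$ be the set of abscissas of the points of $A$ in row $y_*$. The copies based in this
row have distinct top vertices, so all but $o(m^2)$ of them have ratios in $\cY_\rho-y_*$.
Hence all but $o(m^2)$ pairs in $U\times U$ have their differences in $\pm(\cY_\rho-y_*)$.
By Lemma~\ref{lem:SX}, $U$ differs from a progression in $o(m)$ elements. After a homothety,
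$y_*=0$ and $|U\symdif\{0,\dots,m\}|=o(m)$. Then $(\frac12-o(1))m^2$ copies have base vertices
$(x,0),(x',0)$ with integers $0\le x<x'\le m$. Their top vertices $(x,x'-x)$ are distinct
points of $A\cap G_m$.
\end{proof}

\section{The boundary layer}\label{sec:layer}

Normalize $A$ as in Lemma~\ref{lem:qualitative}, and introduce the third coordinate
$z=m-x-y$. The copies of $S_2$ are the triples
\[ (x+\delta,y,z),\quad(x,y+\delta,z),\quad(x,y,z+\delta),\qquad \delta=m-x-y-z>0. \]
Permutations of the three coordinates preserve this family, and they preserve $G_m$. So
each statement below holds for all permutations of the coordinates.

Write $y_+=\max(y,0)$. By Lemma~\ref{lem:qualitative},
\begin{equation}\label{eq:r}
r(y)=m-y_++o(m)\qquad\text{for }y\le m.
\end{equation}
Let $\cY$ be the set of good rows $y\le0.9m$, and define $\cX,\cZ$ in the same way for the
other coordinates. By \eqref{eq:r}, Lemma~\ref{lem:rows} applies to all rows $y\le0.9m$, with
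$\rho=\frac1{20}$.

Call a point of $A$ \emph{regular} if each of its coordinates that is at most $0.9m$ belongs
to the corresponding set $\cX$, $\cY$ or $\cZ$. By Lemma~\ref{lem:rows}(a), only
$O(\eps m^2)$ points of $A$ are irregular. Moreover,
\begin{equation}\label{eq:roughY}
\big|\cY\symdif(\Z\cap[0,0.9m])\big|=o(m).
\end{equation}
Indeed, a row of $\cY$ that is not in $\Z\cap[0,0.9m]$ contains at least $m/40$ points of
$A\setminus G_m$. A row of $\Z\cap[0,0.9m]$ that is not in $\cY$ contains at least $0.1m$
points of $G_m$, each of which is irregular or absent from $A$.

Our aim is to improve the error in \eqref{eq:roughY} to $O(\theta m)$, after moving the
lower endpoint.

\begin{lemma}\label{lem:pairs}
All but $O(\eps m^2)$ of the pairs $(x,y)\in\cX\times\cY$ with $x_++y_+\le0.9m$ are points
of $A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rows}(b) and \eqref{eq:r}, for all but $O(\eps m)$ of the $x\in\cX$ the
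line with first coordinate $x$ contains at least $m-x_+-0.02m$ regular points. The other
values of $x$ account for $O(\eps m^2)$ pairs, and we discard them. By \eqref{eq:roughY}, at
most $y_++o(m)$ regular points of such a line have height $\le y$. So at least $0.07m$ of
them lie above row $y$. If $(x,y)\notin A$, none of these is the top vertex of a copy based
in row $y$. But $\sum_{\cY}(s-T)=O(\eps m^3)$, by Lemma~\ref{lem:rows}(b).
\end{proof}

Call the pairs in Lemma~\ref{lem:pairs} that are not points of $A$ \emph{missing}, and
likewise for the other pairs of coordinates. For $y\in\cY$ let $e(y)$ be the sum of
$|\nu(y)-r(y)|$, the number of irregular points in row $y$, and the number of missing pairs
$(x,y)$ and $(y,z)$. Then
\begin{equation}\label{eq:sume}
\sum_{y\in\cY}e(y)=O(\eps m^2).
\end{equation}

\begin{lemma}\label{lem:bulk}
\textup{(a)} All but $O(\eps m)$ of the integers in $[0.1m,0.8m]$ belong to $\cY$.

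\textup{(b)} All but $O(\eps m)$ of the elements $y\le0.7m$ of $\cY$ are integers
$\ge-0.1m$.
\end{lemma}

\begin{proof}
Let $y\in[0.1m,0.8m]$ be an integer. By \eqref{eq:roughY} there are at least $0.1m$ pairs of
nonnegative integers $(x,z)\in\cX\times\cZ$ with $x+z=m-y$. If $y\notin\cY$, each of them is
missing or defines an irregular point. This proves (a).

Let $y\in\cY$ with $y\le0.7m$. Consider the points of row $y$ for which $x$ or $z$ is an
integer in $[0,0.9m-y_+]$. All but $e(y)+o(m)$ of them belong to $A$. If $y\notin\Z$, then
$x$ and $z$ cannot both be integers, so there are at least $1.8m-2y_+$ such points. If $y$
is an integer below $-0.1m$, there are at least $1.1m$. In either case their number is at
least $r(y)+0.1m-o(m)$, by \eqref{eq:r}. Since $\nu(y)\le r(y)+e(y)$, it follows that
$e(y)\ge m/25$. Now (b) follows from \eqref{eq:sume}.
\end{proof}

The square root in Theorem~\ref{thm:inverse} arises in the next step.

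\begin{lemma}\label{lem:layer}
There is an integer $y_0=o(m)$ such that $\cY\cap(-\infty,0.7m]$ differs from
$\Z\cap[y_0,0.7m]$ in $O(\theta m)$ elements.
\end{lemma}

\begin{proof}
Put $l=\lfloor0.2m\rfloor$ and $\cY'=\cY\cap\Z\cap[-0.1m,l]$. For $y\in\cY'$ let $J(y)$ be
the number of integers in $(y,l]$ that do not belong to $\cY$. A point of row $y$ has either
$x\le m/2$ or $z<m/2-y$, and not both. By the definition of $e(y)$,
\[ \nu(y)=|\cX\cap(-\infty,m/2]|+|\cZ\cap(-\infty,m/2-y)|+O(e(y)). \]
Here $m/2-y\in[0.3m,0.6m]$. Therefore Lemma~\ref{lem:bulk}, applied to $\cZ$, gives
\[ \nu(y)=b_1-y+O(e(y)+\eps m) \]
with $b_1$ independent of $y$. On the other hand, Lemmas~\ref{lem:rows}(c) and
\ref{lem:bulk}(b) give
\[ r(y)=b_2-y-J(y)+O(\eps m) \]
with $b_2=r(l)+l$. Since $|\nu-r|\le e$, we obtain $J(y)=b_2-b_1+O(e(y)+\eps m)$.

There are at least $0.05m$ elements $y\ge0.1m$ in $\cY'$, and for them $J(y)=O(\eps m)$ by
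Lemma~\ref{lem:bulk}(a). Averaging over these, and using \eqref{eq:sume}, shows that
$b_2-b_1=O(\eps m)$. Consequently
\[ \sum_{y\in\cY'}J(y)=O(\eps m^2). \]

Define $y_0$ by $|\cY'|=l-y_0+1$. Then $y_0=o(m)$ by \eqref{eq:roughY}. If $j$ elements of
$\cY'$ lie below $y_0$, then exactly $j$ integers in $[y_0,l]$ are absent from $\cY$. Hence
$j^2\le\sum_{\cY'}J=O(\eps m^2)$. Together with Lemma~\ref{lem:bulk}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inverse} for $Q=S_2$]
Let $x_0,y_0,z_0$ be given by Lemma~\ref{lem:layer}. Let $G$ be the set of integer points
with $x\ge x_0$, $y\ge y_0$, $z\ge z_0$. At each point of $G$, the positive parts of the two
smallest coordinates have sum at most $(\frac23+o(1))m$. By Lemmas~\ref{lem:pairs} and
\ref{lem:layer}, $|G\setminus A|=O(\theta m^2)$.

A good row contains $O(m)$ points of $A$. So, by Lemma~\ref{lem:layer}, all but
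$O(\theta m^2)$ points of $A$ have the following property: each coordinate that is at most
$0.7m$ is an integer, and is at least the corresponding number $x_0$, $y_0$ or $z_0$. Such a
point cannot have two coordinates above $0.7m$, since the third would be below $-0.4m$. So
two of its coordinates are integers, hence all three are, and it belongs to $G$.

Thus $|A\symdif G|=O(\theta m^2)$. Comparison of cardinalities shows that $G$ is a translate
of $G_{m'}$ with $m'=m+O(\theta m)$. Translating so that $x_0=y_0=0$, we obtain (i).

For (ii) it suffices to treat $w=0$ and $C\theta\le\eta\le0.1$. If $C$ is large, then $A$
contains at least $0.1\eta m^2$ integer points of $[0,\eta m]\times[0.4m,0.6m]$, and $\cY$
contains at least $\eta m/2$ integers in $[0,\eta m]$. Consider the pairs consisting of one
such point and one such row. Since $\sum_{\cY}(s-T)=O(\eps m^3)$, for all but $O(\eps m^3)$
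of these pairs the point is the top vertex of a copy based in the row. These copies are
distinct and satisfy the conditions in (ii). For large $C$ there are at least
$c\eta^2m^3$ of them.
\end{proof}

\section{Final steps}

We prove Proposition~\ref{prop:inverse} by induction on $|Q|$. The case $|Q|=3$ has just
been treated. Let $|Q|>3$, and take a split as in Lemma~\ref{lem:planarsplit}, with $o=0$.
Apply Lemma~\ref{lem:balance} with $p_i=N(Q_i)/N(Q)$.

Comparison of \eqref{eq:deletion} with \eqref{eq:near} gives $|W|=O(\eps n)$. Hence
$|A_i|=p_in+O(\eps n)$, and by Theorem~\ref{thm:plane},
\[ H(Q_i,A_i)\le p_i\gamma(Q)n^{3/2}+O(\eps m^3). \]
The sets $\cH_i=\{h\in\cH(Q,A):h(0)\in R_i\}$ partition $\cH(Q,A)$, and
$\cH_i\subset\cH(Q_i,A_i)$. So \eqref{eq:near} forces
$|\cH_i|\ge p_i\gamma(Q)n^{3/2}-O(\eps m^3)$ for each $i$. It follows that $A_i$ is
$C\eps$--extremal for $Q_i$, and that
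\begin{equation}\label{eq:extend}
|\cH(Q_i,A_i)\setminus\cH(Q,A)|=O(\eps m^3).
\end{equation}

By induction, $Q_i$ generates a lattice $\Lambda_i$, and $Q_i=P_i\cap\Lambda_i$. There is a
homothety $g_i$ such that $g_i^{-1}(A_i)$ satisfies (i) and (ii) for $Q_i$. The same $m$ may
be used for every $i$, because $\sqrt{2|A_i|/N(Q_i)}=m+O(\eps m)$. It remains to show that
the lattices $\Lambda_i$ agree, and that the homotheties $g_i$ nearly agree.

To work \emph{in frame $i$} means to apply $g_i^{-1}$ to $A$ and to all the regions $R_j$,
so that $g_i$ becomes the identity. The regions keep their form, with new constants $a_j$.
Let $\cM_i$ be the set of homotheties $\delta x+v$ with $\delta\in\{1,\dots,m\}$ and
$v\in(m-\delta)P_i\cap\Lambda_i$. Each of these maps $Q_i$ into $mP_i\cap\Lambda_i$, and at
most $m$ of them map a given point to a given point. So (i) and \eqref{eq:extend} imply
that, in frame $i$,
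\begin{equation}\label{eq:model}
|\cM_i\setminus\cH(Q,A)|=O(\theta m^3).
\end{equation}

\begin{lemma}\label{lem:lattice}
$Q\subset\Lambda_i$ for every $i$. Consequently $\Lambda_i=\Lambda$ and $Q=P\cap\Lambda$.
\end{lemma}

\begin{proof}
Work in frame $i$, and fix a closed disc $\Omega$ in the interior of $P_i$. Then
$m\Omega\subset R_i$. Otherwise, since $R_i$ is convex, it would miss an open half-plane
whose boundary meets $m\Omega$. Such a half-plane contains $cm^2$ points of
$mP_i\cap\Lambda_i$, contrary to (i).

Suppose that $q\in Q\setminus\Lambda_i$. Of any two consecutive integers $\delta$, at least
one has $\delta q\notin\Lambda_i$. For each $\delta\le cm$ there are at least $cm^2$ members
of $\cM_i$ with ratio $\delta$ and $h(q)\in m\Omega$. By \eqref{eq:model}, at least $cm^3$
members of $\cM_i$ therefore satisfy $h(q)\in(A\cap m\Omega)\setminus\Lambda_i$. This gives
$cm^2$ distinct points of $A_i\setminus\Lambda_i$, contrary to (i).

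Hence $\Lambda_i=\Lambda$ for every $i$, and $P\cap\Lambda=\bigcup_i(P_i\cap\Lambda)=Q$.
\end{proof}

For $i\ne j$ put $\lambda_{ij}=\ell_i-\ell_j$. The common side of $P_i$ and $P_j$ lies in
the line $\lambda_{ij}=0$. The regions $R_i$ and $R_j$ are separated by the line
$\lambda_{ij}=b_{ij}$, where $b_{ij}=a_j-a_i$.

\begin{lemma}\label{lem:wall}
In frame $i$, $\ b_{ij}=O(\theta m)$, and $g_j$ is a translation by a vector of $\Lambda$.
\end{lemma}

\begin{proof}
The points of $mP_i\cap\Lambda$ with $\lambda_{ij}<b_{ij}$ are not in $A_i$. If $b_{ij}>0$,
there are at least $cm\min(b_{ij},m)$ of them. So (i) gives $b_{ij}\le C\theta m$ for every
$j\ne i$.

Now fix $j$, and choose $q\in Q_j$ with $\lambda_{ij}(q)<0$. Let $\Omega$ be a small closed
disc centered at the midpoint of the common side of $P_i$ and $P_j$. We take it to lie in
the interior of $\conv(P_i\cup\{q\})$ and, in case (S), in the open half-plane
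$\lambda_{ij'}>0$, where $j'$ is the third index. The map $(t,u)\mapsto tq+u$ sends the
convex body $\{0\le t\le1,\ u\in(1-t)P_i\}\subset\R^3$ onto $\conv(P_i\cup\{q\})$. Its fibers
over $\Omega$ have lengths bounded below. Hence each point of $m\Omega\cap\Lambda$ equals
$h(q)$ for at least $cm$ members of $\cM_i$. By \eqref{eq:model},
\begin{equation}\label{eq:cover}
|(m\Omega\cap\Lambda)\setminus A|=O(\theta m^2).
\end{equation}

Suppose that $b_{ij}<0$. The points of $m\Omega\cap\Lambda$ with $b_{ij}<\lambda_{ij}<0$ lie
in $R_i$; in case (S) this uses the bound $b_{ij'}\le C\theta m$. They lie outside $mP_i$. By
(i) and \eqref{eq:cover} there are only $O(\theta m^2)$ of them. Their number is at least
$cm\min(|b_{ij}|,m)-O(m)$, so $b_{ij}=O(\theta m)$.

It follows that the interior of $R_j$ is a translate of the interior of $C_j$ by a vector of
length $O(\theta m)$. Choose a closed disc $\Omega'\subset\Omega$ in the interior of $P_j$.
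Then $m\Omega'\subset R_j$. By \eqref{eq:cover}, and (i) for $A_j$, all but $O(\theta m^2)$
points of $m\Omega'\cap\Lambda$ lie in $g_j(\Lambda)$. So $g_j(\Lambda)$ contains three points
$x,\,x+u_1,\,x+u_2$ of $\Lambda$, where $u_1,u_2$ is a fixed basis of $\Lambda$. Thus
$g_i(\Lambda)\subset g_j(\Lambda)$. By symmetry these two sets are equal, which proves the
second assertion.
\end{proof}

Work henceforth in frame $1$, and let $g_j$ be the translation by $v_j\in\Lambda$.

\begin{lemma}\label{lem:slide}
$v_j=O(\theta m)$ for every $j$.
\end{lemma}

\begin{proof}
In case (S), the three separating lines pass through a common point $\xi$, and no two of
them are parallel. Lemma~\ref{lem:wall}, applied in frame $j$, gives $\xi-v_j=O(\theta m)$
for every $j$. Since $v_1=0$, the claim follows.

In case (C), Lemma~\ref{lem:wall} gives only $\lambda_{12}(v_2)=O(\theta m)$, and sliding
along the chord must be excluded. Label the endpoints $w,w'$ of the chord so that
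\[ v_2=t(w'-w)+O(\theta m),\qquad t\ge0. \]
Let $q\ne w'$ be the other vertex of $P_2$ adjacent to $w$. Let $\mu$ be a linear functional
whose maximum over $P_2$ is attained exactly on the side $[w,q]$. Then $\mu(w')<\mu(w)$, so
\begin{equation}\label{eq:support}
\mu\le m\mu(w)-ct+O(\theta m)\qquad\text{on }mP_2+v_2.
\end{equation}

Apply (ii) for $A_1$ at $w$, with $\eta=M\theta$. Here $M$ is a large constant, chosen before
$\eps_0$, and the constants below do not depend on it. By \eqref{eq:extend}, at least
$c\eta^2m^3$ of the resulting copies $h$ satisfy $h(q)\in A$. For these, $\delta\ge m/3$ and
\[ h(q)=mw+\delta(q-w)+O(\eta m). \]
Therefore $\lambda_{12}(h(q))\le-cm$, so that $h(q)\in A_2$. Moreover
$\mu(h(q))=m\mu(w)+O(\eta m)$.

The point $h(q)$ determines the integer $\delta$ to within $O(\eta m)$, and $h(q)$ and
$\delta$ together determine $h$. So there are at least $c\eta m^2=cM\theta m^2$ distinct
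points $h(q)$. If $M$ is large enough, (i) for $A_2$ shows that one of them lies in
$mP_2+v_2$. Now \eqref{eq:support} gives $t=O(M\theta m)$.
\end{proof}

By Lemma~\ref{lem:slide}, each $A_j$ itself satisfies (i) and (ii) for $Q_j$. Taking the
union over $j$ gives (i) for $A$ and $Q$. Each $w\in Q$ belongs to some $Q_j$. By
\eqref{eq:extend}, all but $O(\theta^2m^3)$ of the copies of $Q_j$ provided by (ii) are
copies of $Q$ in $A$. This gives (ii) for $A$ and $Q$, with a larger $C$. The proofs of
Proposition~\ref{prop:inverse} and Theorem~\ref{thm:inverse} are complete. \qed

\section{Optimality of the exponent}\label{sec:exponent}

Let $Q=P\cap\Z^2$ be any convex lattice pattern. After an affine automorphism of $\Z^2$, the
polygon $P$ lies in $\{y\ge0\}$ and has a side of length $a$ on the line $y=0$. Let $\eta>0$
be small, let $m\ge\eta^{-2}$ be an integer, and put $k=\lfloor\eta m\rfloor$. Define
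\[ A=(mP\cap\Z^2)\setminus\{k\le y<2k\}. \]
With $V=\vol(P)$ we have $n=|A|=Vm^2-akm+O(\eta^2m^2)$. Since $\gamma(Q)=1/(3\sqrt V)$,
\[ \gamma(Q)n^{3/2}=\tfrac13Vm^3-\tfrac12akm^2+O(\eta^2m^3). \]

Consider the $\frac13Vm^3+O(m^2)$ homotheties $\delta x+v$ with $\delta\in\{1,\dots,m\}$ and
$v\in(m-\delta)P\cap\Z^2$. One of them can fail to map $Q$ into $A$ in only two ways. The
height of $v$ may lie in $[k,2k)$, which happens at most $\frac12akm^2+O(k^2m)$ times. Or
that height may be less than $k$ while $\delta<2k$, which happens $O(k^2m)$ times. So $A$ is
$\eps$--extremal with $\eps=C\eta^2$.

Let $B=g(m'P\cap\Z^2)$ for a homothety $g$ and a positive integer $m'$, and suppose that
$|A\symdif B|\le cn$ with $c$ small. Then $A\cap B$ contains a triple $x,\,x+e_1,\,x+e_2$ of
integer points, and also the image of such a triple under $g$. Hence $g(\Z^2)=\Z^2$, and $B$
meets each vertical lattice line in a set of consecutive integer points. On at least $cm$
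of these lines, $A$ has $k$ consecutive points, then $k$ gaps, then $k$ more points. Each
such line contains at least $k$ points of $A\symdif B$. So in all cases
\[ |A\symdif B|\ge ckm\ge c\,\eps^{1/2}n. \]

\end{document}
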